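\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\uu}{{u(\cdot)}}
\newcommand{\B}{\mathcal B}
\newcommand{\Ss}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
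\DeclareMathOperator{\Cv}{Cv}

\begin{document}

\title[A converse to extrapolation]{A converse to the extrapolation theorem for variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Rubio de Francia extrapolation, an operator that satisfies the Muckenhoupt weighted inequalities is bounded on every reflexive variable Lebesgue space on which the maximal operator is bounded. We prove the converse for all sublinear operators that commute with translations or with dilations and, off the diagonal, for all homogeneous fractional operators. To do so we construct a single smooth exponent whose norm inequality implies, with the same constant, the weighted inequality for every weight of prescribed characteristic. We then show that a homogeneous Fourier multiplier is bounded on some space with a non-constant exponent that has a limit at infinity if and only if its symbol is H\"older continuous on the sphere, and we characterize the multipliers that are bounded for all log-H\"older exponents. Finally, we show that the converse fails without an invariance hypothesis, and that log-H\"older exponents do not suffice for general convolution operators.
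\end{abstract}

\maketitle

\section{Introduction}

The variable Lebesgue space $L^\pp(\rn)$ is obtained from $L^p(\rn)$ by letting the exponent depend on the point. A large part of harmonic analysis has been carried over to these spaces (see \cite{VLS,DHHR}), and most of their norm inequalities are deduced from weighted ones. In this paper we show that the deduction can be reversed. We first recall the two theories.

Fix $0\le\alpha<n$. Given $1<p<\frac n\alpha$, define $q$ by $\frac1p-\frac1q=\frac\alpha n$. A weight $w$ is in the class $A_{p,q}$ of Muckenhoupt and Wheeden \cite{MW} if
\[ [w]_{A_{p,q}}=\sup_Q\Big(\frac1{|Q|}\int_Qw^q\Big)^{1/q}\Big(\frac1{|Q|}\int_Qw^{-p'}\Big)^{1/p'}<\infty. \]
When $\alpha=0$ this says that $w^p\in A_p$. The fractional maximal operator $M_\alpha$, the Riesz potentials and the Calder\'on--Zygmund operators all satisfy the following condition on an operator $T$, for the appropriate $\alpha$:
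\begin{equation}\tag{$W_\alpha$}
\sup_{[w]_{A_{p,q}}\le\Lambda}\|T\|_{L^p(w^p)\to L^q(w^q)}<\infty\qquad\text{for all }1<p<\tfrac n\alpha\text{ and }\Lambda\ge1.
\end{equation}

By an exponent we will always mean a measurable function $\pp$ whose essential bounds satisfy $1<p_-\le p_+<\infty$. If $p_+<\frac n\alpha$, define $\qq$ by
\begin{equation}\label{eq:q}
\frac1{p(x)}-\frac1{q(x)}=\frac\alpha n.
\end{equation}
Let $\B_\alpha$ be the set of such exponents for which the Hardy--Littlewood maximal operator $M$ is bounded on $L^{(1-\alpha/n)\qq}$. It contains the log-H\"older continuous exponents with $p_+<\frac n\alpha$ \cite{CFN,D04}, as well as discontinuous ones \cite{L05b}. Diening \cite{D05} characterized $\B_0$, and more explicit criteria have recently been found by Gon\c calves, Oikari and Roberts \cite{GOR} and by Lerner \cite{L26}. Cruz-Uribe and Roberts \cite{CR} proved that if $M_\alpha$ or a non-degenerate fractional singular integral maps $L^\pp$ to $L^\qq$, then $\pp$ satisfies the $K_0^\alpha$ condition, which they describe as the analogue of $A_{p,q}$.

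The link between the two theories is the extrapolation theorem of Cruz-Uribe, Fiorenza, Martell and P\'erez \cite{CFMP} (see also \cite{CW}). It says that $(W_\alpha)$ implies
\begin{equation}\tag{$V_\alpha$}
T:L^\pp(\rn)\to L^\qq(\rn)\qquad\text{for all }\pp\in\B_\alpha.
\end{equation}

The necessary conditions just cited fix the operator and constrain the exponent. We ask the complementary question: what must be true of an \emph{operator} that is bounded on the variable Lebesgue spaces? In particular, are the weighted inequalities merely a convenient way to prove $(V_\alpha)$, or are they necessary?

Define the dilates of $T$ by $T_Lf(x)=L^\alpha T\big(f(L\,\cdot)\big)(x/L)$. We say that $T$ is homogeneous of order $\alpha$ if $|T_Lf|=|Tf|$ for all $L>0$. Our main result is the following.

\begin{theorem}\label{thm:converse}
Fix $0\le\alpha<n$ and let $T$ be a sublinear operator.
\begin{enumerate}
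\item If $T$ commutes with translations, then $(V_0)$ and $(W_0)$ are equivalent.
\item If $T$ is homogeneous of order $\alpha$, then $(V_\alpha)$ and $(W_\alpha)$ are equivalent.
\item In general, $T$ satisfies $(W_\alpha)$ if and only if $\sup_{L\ge1}\|T_L\|_{L^\pp\to L^\qq}<\infty$ for every $\pp\in\B_\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about a kernel. Part (1) applies to every Fourier multiplier, and to every maximal function, square function or variation operator built from convolutions. Some invariance is needed: Example~\ref{ex:noinv} is a positive linear operator that satisfies $(V_0)$ but not $(W_0)$. There is also a limited range version, Corollary~\ref{cor:limited}.
\end{remark}

We deduce Theorem~\ref{thm:converse} from a stronger statement. One exponent, which does not depend on the operator, controls all weights of a given characteristic with no loss in the constant.

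\begin{theorem}\label{thm:universal}
Fix $0\le\alpha<n$, $1<p_0<\frac n\alpha$, $\Lambda\ge1$, $\eps>0$, and a function $\omega:[0,\infty)\to[0,\infty)$ that tends to infinity. Let $\frac1{q_0}=\frac1{p_0}-\frac\alpha n$. There is a smooth, Lipschitz exponent $\pp\in\B_\alpha$ with
\begin{equation}\label{eq:decay}
|p(x)-p_0|\le\min\Big\{\eps,\frac{\omega(|x|)}{\log(e+|x|)}\Big\},
\end{equation}
such that for every sublinear operator $T$ and every weight with $[w]_{A_{p_0,q_0}}\le\Lambda$,
\begin{equation}\label{eq:transfer}
\|T\|_{L^{p_0}(w^{p_0})\to L^{q_0}(w^{q_0})}\le\sup_{L\ge1}\|T_L\|_{L^\pp\to L^\qq}.
\end{equation}
If $\alpha=0$ and $T$ commutes with translations, then the right-hand side can be replaced by $\|T\|_{L^\pp\to L^\pp}$.
\end{theorem}

This exponent misses log-H\"older continuity by an arbitrarily slowly growing factor, and Example~\ref{ex:LH} shows that the factor cannot be removed. For fractional operators with both invariances, however, much simpler exponents are enough. Let $\Ss_\alpha\subset\B_\alpha$ be the set of smooth exponents with $p_+<\frac n\alpha$ that are constant outside a compact set.

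\begin{theorem}\label{thm:frac}
Fix $0<\alpha<n$. Let $T$ be a sublinear operator that commutes with translations and is homogeneous of order $\alpha$. If $T:L^\pp\to L^\qq$ for every $\pp\in\Ss_\alpha$, then $T$ satisfies $(W_\alpha)$, and hence $(V_\alpha)$.
\end{theorem}

For singular integrals we can make the conditions explicit. Let $n\ge2$, let $m\in L^\infty(\rn)$ be homogeneous of degree $0$, and let $T_m$ be the associated Fourier multiplier. Its kernel $K=\check m$ is a distribution homogeneous of degree $-n$. Here a single exponent already forces weighted inequalities.

\begin{theorem}\label{thm:holder}
The following are equivalent:
\begin{enumerate}
\item $T_m$ is bounded on $L^\pp$ for some exponent that is not a.e.\ constant and has a limit $p_\infty$ at infinity;
\item after modification on a null set, $m$ is H\"older continuous on the unit sphere;
\item for some $0<\theta<1$, $T_m$ is bounded on $L^2(v^\theta)$ for all $v\in A_2$, with norm controlled by $[v]_{A_2}$;
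\item $T_m$ is bounded on $L^\pp$ for every log-H\"older continuous exponent that is uniformly close enough to $2$.
\end{enumerate}
Moreover, $(1)$ implies that $m\in C^\delta(S^{n-1})$ whenever $0<\delta<\|1/\pp-1/p_\infty\|_\infty$.
\end{theorem}

\begin{theorem}\label{thm:besov}
The following are equivalent:
\begin{enumerate}
\item $T_m$ is bounded on $L^\pp$ for every $\pp\in\Ss_0$;
\item $T_m$ satisfies $(V_0)$;
\item $T_m$ satisfies $(W_0)$;
\item $\varphi K$ is in the Besov space $B^{-\eps}_{\infty,\infty}$ for all $\eps>0$ and $\varphi\in C_c^\infty(\rn\setminus\{0\})$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $n=2$ and $K=\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-2}$ with $\Omega\in L^1(S^1)$ odd, then on the circle $m$ is, up to a rotation and a constant factor, a primitive of $\Omega$. Suppose $\Omega(t)=t^{-1}\log^{-3}(1/t)$ for small angles $t>0$, and $\Omega$ is bounded away from this singularity and its antipode. Then $\Omega\in L\log L$, and $T_m$ is bounded on every $L^p$, $1<p<\infty$. By Theorem~\ref{thm:holder} it is unbounded on $L^\pp$ for \emph{every} non-constant log-H\"older exponent.
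\end{remark}

We know of no earlier converse to the extrapolation theorem. The closest idea is due to Lerner, who studied $M$ on $L^\pp$ through the weights $t^{p(x)}$, $t>0$, both to rule out modular inequalities \cite{L05a} and to prove boundedness \cite{L05b}. Related functions appear in \cite{D05,L26}. We use this idea in Proposition~\ref{prop:M}. Testing an invariant operator on many translates goes back to H\"ormander \cite{Hor} and, with random signs, to Stein \cite{St}.

The necessity part of Theorem~\ref{thm:holder} is in the spirit of the rigidity theorems for translations \cite{KR} and for the strong maximal operator \cite{Kop}. The sufficiency of the conditions on $m$ and $K$ is obtained by the known method of Duoandikoetxea and Rubio de Francia \cite{DR} and Watson \cite{Wat}. Beltran, Roos and Seeger \cite{BRS} proved that single scale $L^r\to L^s$ estimates are necessary for sparse domination, and treated H\"older continuous multipliers from that point of view.

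\medskip

Section~\ref{sec:prelim} collects the known results that we need. In Section~\ref{sec:construct} we build the exponent, and in Section~\ref{sec:transfer} we use it to prove Theorems~\ref{thm:universal} and~\ref{thm:converse}. Theorem~\ref{thm:frac} is proved in Section~\ref{sec:frac}, and Theorems~\ref{thm:holder} and~\ref{thm:besov} in Section~\ref{sec:mult}. Section~\ref{sec:examples} contains the two examples.

Cubes have sides parallel to the axes. We write $\av f_Q=|Q|^{-1}\int_Qf$ and $\av f_{r,Q}=\av{|f|^r}_Q^{1/r}$, and $S[\varphi]$ for the action of a distribution on a test function. Operators are defined on $L^\infty_c$, the bounded functions of compact support, and operator norms are computed over this class. Sublinear means that $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$. When $\alpha=0$ we read $\frac n\alpha$ as $\infty$.

\section{Preliminaries}\label{sec:prelim}

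\subsection{The Variable Lebesgue Spaces}
The modular and the norm are
\[ \rho_\pp(f)=\int_\rn|f(x)|^{p(x)}\,dx,\qquad \|f\|_\pp=\inf\{t>0:\rho_\pp(f/t)\le1\}. \]
We will use the following facts from \cite[Chapter 2]{VLS}.
\begin{itemize}
\item $\|f\|_\pp\le1$ if and only if $\rho_\pp(f)\le1$, and a bound for the modular gives a bound for the norm.
\item $\int|fg|\le2\|f\|_\pp\|g\|_\cpp$, and the norm is recovered by duality up to a constant.
\item If $|E|<\infty$ and $p_1(\cdot)\le p_2(\cdot)$ on $E$, then $\|f\chi_E\|_{p_1(\cdot)}\le C\|f\chi_E\|_{p_2(\cdot)}$.
\item If $|E|\le1$, then $\|\chi_E\|_\pp\ge|E|^{1/p_-(E)}$, where $p_-(E)$ is the essential infimum of $\pp$ on $E$.
\end{itemize}
An exponent is log-H\"older continuous if, for some $C$ and $p_\infty$,
\[ |p(x)-p(y)|\le\frac C{\log(e+1/|x-y|)},\qquad|p(x)-p_\infty|\le\frac C{\log(e+|x|)}. \]

\begin{theorem}[\cite{D05}]\label{thm:diening}
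If $\pp\in\B_0$, then $\cpp\in\B_0$, and $\pp/s\in\B_0$ for some $s>1$. Moreover, $\pp$ satisfies the $K_0$ condition: $\|\chi_Q\|_\pp\|\chi_Q\|_\cpp\le C|Q|$ for all cubes $Q$.
\end{theorem}

\subsection{Weights}
It is convenient to work with the logarithm of a weight. For real-valued $b$ and $1<r<\infty$, let
\[ [b]_{r,Q}=\av{e^b}_Q\,\av{e^{-b/(r-1)}}_Q^{r-1},\qquad[b]_r=\sup_Q\,[b]_{r,Q}=[e^b]_{A_r}. \]
Note that $[w]_{A_{p,q}}^q=[w^q]_{A_u}$, where $u=1+q/p'=(1-\frac\alpha n)q$.

\begin{lemma}\label{lem:weights}
Let $1<u<\infty$.
\begin{enumerate}
\item If $0\le s\le1$, then $[sb]_u\le[b]_u$. If $b$ is bounded and $\phi$ is a probability density, then $[b*\phi]_u\le[b]_u$.
\item For $B>0$, $[\max(-B,\min(b,B))]_u\le2^u[b]_u$.
\item Given $\Lambda_1$, there exist $0<\eta<1$, $1<r<u$ and $\Lambda_2$ such that $[b]_u\le\Lambda_1$ implies $[sb]_r\le\Lambda_2$ for $0\le s\le1+\eta$.
\end{enumerate}
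\end{lemma}

\begin{proof}
Part (1) follows from H\"older's inequality. For (2), we have $[\max(v,c)]_{A_u}\le[v]_{A_u}+1\le2[v]_{A_u}$, and so by duality $[\min(v,c)]_{A_u}\le2^{u-1}[v]_{A_u}$. Part (3) is the standard consequence of the reverse H\"older inequality \cite[Chapter 7]{Gra}.
\end{proof}

Applying the weighted estimates for $M$ and $M_\alpha$ \cite{MW} to $|f|^r$ gives the following.

\begin{theorem}\label{thm:MW}
Let $1\le r<p\le s<\infty$ and $\frac1a=\frac1r-\frac1p$. If $\av w_{s,Q}\av{w^{-1}}_{a,Q}\le\Lambda$ for all $Q$, then
\[ f\mapsto\sup_{Q\ni x}|Q|^{\frac1p-\frac1s}\av f_{r,Q} \]
maps $L^p(w^p)$ to $L^s(w^s)$, with norm controlled by $\Lambda$.
\end{theorem}

\subsection{Extrapolation}
The next result is in \cite{CFMP} and \cite[Section 2]{CW}; for constant exponents see \cite{Duo}.

\begin{theorem}\label{thm:extrap}
\textup{(1)} Suppose a family of sublinear operators satisfies the estimate in $(W_\alpha)$ uniformly, for one $p$ and all $\Lambda$. Then it does so for every $1<p<\frac n\alpha$, and it is uniformly bounded from $L^\pp$ to $L^\qq$ for each $\pp\in\B_\alpha$.

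\textup{(2)} Let $0<\theta<1$. If $T$ is bounded on $L^2(v^\theta)$ for all $v\in A_2$, with norm controlled by $[v]_{A_2}$, then $T$ is bounded on $L^\pp$ for every log-H\"older continuous exponent with $\frac2{1+\theta}<p_-\le p_+<\frac2{1-\theta}$.
\end{theorem}

\section{Construction of a Universal Exponent}\label{sec:construct}

The construction rests on one identity. Let $b$ be bounded, let $V$ be large, and define $p_V(\cdot)$ by $1/p_V=1/p_0+\lambda b/\log V$. Then for $t\ge0$,
\begin{equation}\label{eq:key}
V\big(V^{-1/p_0}t\big)^{p_V(y)}=\big(e^{\lambda b(y)}t\big)^{p_V(y)}.
\end{equation}
So if a function is spread over $V$ times as much space, and its height is lowered accordingly, then its modular becomes a weighted integral. At the same time $p_V(\cdot)\to p_0$ as $V\to\infty$. We can gain the factor $V$ either by dilating or by making $V$ copies. The difficulty is to do this for enough functions $b$ at once while keeping $M$ bounded.

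In this section and the next we fix $\eps$ and $\omega$ as in Theorem~\ref{thm:universal}, and parameters
\[ 1<p_0\le q_0<\infty,\quad\frac1{p_0}-\frac1{q_0}=\frac\alpha n,\quad0<\lambda\le\frac1{p_0},\quad1<u_0<\infty,\quad\Lambda\ge1. \]
Our first lemma says that a bounded weight can be changed on a very small set.

\begin{lemma}\label{lem:compare}
Let $1<r<\infty$, $B>0$, and $\delta(B,r)=e^{-2r'B}$. Suppose that $|b|,|\tilde b|\le B$ on $Q$ and
\[ |\{x\in Q:|b(x)-\tilde b(x)|>1\}|\le\delta(B,r)|Q|. \]
Then $[b]_{r,Q}\le C(r)[\tilde b]_{r,Q}$.
\end{lemma}

\begin{proof}
Let $a=1$ or $a=-1/(r-1)$. Since $|a|\le r'$, we have $\delta(B,r)e^{|a|B}\le e^{-|a|B}\le\av{e^{a\tilde b}}_Q$. Hence $\av{e^{ab}}_Q\le(e^{|a|}+1)\av{e^{a\tilde b}}_Q$.
\end{proof}

Next we reduce to countably many smooth weights.

\begin{lemma}\label{lem:dense}
There exist $\Lambda_1$ and a countable set $\D\subset C_c^\infty(\rn\setminus\{0\})$ of real functions, with $[b]_{u_0}\le\Lambda_1$ for $b\in\D$, that has the following property. If an operator $T$ satisfies
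\begin{equation}\label{eq:good}
\|e^{\lambda b}Tf\|_{q_0}\le A\|e^{\lambda b}f\|_{p_0},\qquad f\in L^\infty_c,
\end{equation}
for every $b\in\D$, then it satisfies \eqref{eq:good} for every $b$ with $[b]_{u_0}\le\Lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda_1=C(u_0)2^{u_0}\Lambda$, with $C(u_0)$ from Lemma~\ref{lem:compare}. For each integer $B\ge1$, let $\mathcal W_B$ be the set of real $b\in C_c^\infty(\rn\setminus\{0\})$ with $|b|\le B$ and $[b]_{u_0}\le\Lambda_1$. Choose a countable subset of $\mathcal W_B$ that is dense in the $L^1$ norm, and let $\D$ be the union of these subsets.

By Fatou's lemma and dominated convergence, \eqref{eq:good} passes to a.e.\ limits $b_j\to b$, provided the functions $e^{\lambda p_0b_j}$ have a locally integrable majorant. In particular, it holds for all $b\in\mathcal W_B$.

Now let $[b]_{u_0}\le\Lambda$. The truncations of $b$ converge to $b$ with majorant $1+e^b$, since $\lambda p_0\le1$. The mollifications of a truncation converge to it boundedly. By Lemma~\ref{lem:weights}, it therefore suffices to prove \eqref{eq:good} when $b$ is smooth, $|b|\le B$ and $[b]_{u_0}\le2^{u_0}\Lambda$.

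Fix $h\in C_c^\infty(\R)$ with $0\le h\le1$ and $h(0)=1$, and let $h_j(x)=h(j^{-1}\log|x|)$. Then $h_jb\to b$ boundedly a.e., so we only need to show that $h_jb\in\mathcal W_B$ for large $j$. Given a cube $Q$, let $R=\sup_{x\in Q}|x|$, and let $0<\gamma<\frac12$. If $Q$ meets $B(0,\gamma R)$, then its diameter is at least $R/2$. So in every case
\[ |Q\cap B(0,\gamma R)|\le C_n\gamma^n|Q|. \]
Fix $\gamma$ with $C_n\gamma^n\le\delta(B,u_0)$, and put $s=h(j^{-1}\log R)$. On the rest of $Q$,
\[ |h_jb-sb|\le B\|h'\|_\infty\,j^{-1}\log(1/\gamma), \]
and this is at most $1$ for large $j$, independently of $Q$. By Lemma~\ref{lem:compare}, $[h_jb]_{u_0,Q}\le C(u_0)[sb]_{u_0}\le\Lambda_1$.
\end{proof}

We can now define the exponent. Let $\eta$, $r$, $\Lambda_2$ be given by Lemma~\ref{lem:weights}(3) with $u=u_0$. List the elements of $\D$ as $b_1,b_2,\dots$, so that each one occurs for infinitely many odd $k$ and infinitely many even $k$. Let $B_k=1+\max_{i\le k}\|b_i\|_\infty$, and choose $a_k\ge k$ with
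\[ \supp b_k\subset\{1/a_k\le|x|\le a_k\}. \]
Choose $0<\gamma_k\le\frac14$ with $C_n\gamma_k^n\le\delta(2B_k,r)$, where $C_n$ is the dimensional constant in the proof of Lemma~\ref{lem:glue} below. Choose an integer $D_k\ge a_k/\gamma_k$.

Given a large integer $V_k$, we define a function $g_k$ supported in a zone $Z_k$. If $k$ is odd, let $z_{k,j}=(V_k+j)D_ke_1$ and
\[ g_k(x)=\sum_{j=1}^{V_k}b_k(x-z_{k,j}),\qquad Z_k=\bigcup_{j=1}^{V_k}\overline{B(z_{k,j},a_k)}. \]
These balls are pairwise disjoint. If $k$ is even, let $L_k=V_k^{1/n}$ and
\[ g_k(x)=b_k(x/L_k),\qquad Z_k=\{L_k/a_k\le|x|\le a_kL_k\}. \]
In both cases $|Z_k|\le Ca_k^nV_k$.

Let $0<\eps_0\le\frac14$ be a small constant, and let $V_0=1$. Choose $V_1,V_2,\ldots\ge3$ in turn, each so large that
\begin{gather}
Z_k\subset\{V_k^{1/(2n)}\le|x|\le V_k^2\},\qquad V_{k-1}^2\le\gamma_kV_k^{1/(2n)},\label{eq:V1}\\
B_k^2+\|\nabla b_k\|_\infty\le\eps_0\log V_k,\label{eq:V2}\\
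a_k^ne^{2B_k}V_k^{-\eta}\le2^{-k},\qquad V_{k-1}^{2n}V_k^{-1/p_0}\le1/k,\label{eq:V3}\\
\omega(t)\ge6p_0B_k\quad\text{for }t\ge V_k^{1/(2n)}.\label{eq:V4}
\end{gather}
By \eqref{eq:V1} the zones are disjoint and go to infinity. Define
\begin{equation}\label{eq:exponents}
\beta=\sum_{k=1}^\infty\frac{g_k}{\log V_k},\qquad\frac1p=\frac1{p_0}+\lambda\beta,\qquad\frac1q=\frac1{q_0}+\lambda\beta,\qquad u=\frac{u_0}{1+\beta}.
\end{equation}
By \eqref{eq:V2}, $\beta$ is smooth, $|\beta|\le\eps_0$ and $|\nabla\beta|\le\eps_0$. We take $\eps_0$ so small that $\pp$ and $\qq$ are exponents, $u_->r$, and $2p_0\eps_0\le\eps$. Then all three exponents are smooth and Lipschitz, and $|p-p_0|\le2p_0|\beta|$. On $Z_k$ we have $|\beta(x)|\log(e+|x|)\le3B_k$, and off the zones $\beta=0$. So \eqref{eq:decay} follows from \eqref{eq:V4}.

\begin{lemma}\label{lem:glue}
There is a constant $C$ such that $[\sum_ks_kg_k]_r\le C$ for every sequence with $0\le s_k\le1+\eta$.
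\end{lemma}

\begin{proof}
We first bound $[s_kg_k]_r$. If $k$ is even, it is at most $\Lambda_2$ by dilation invariance. Let $k$ be odd, and let $Q$ have side length $\ell$. If $Q$ meets at most one of the balls in $Z_k$, then $g_k$ agrees on $Q$ with a translate of $b_k$, and $[s_kg_k]_{r,Q}\le\Lambda_2$. Otherwise $\ell\ge D_k/2$, and $Q$ meets at most $4\ell/D_k$ of the balls. These occupy a fraction at most $C_n(a_k/D_k)^n\le\delta(2B_k,r)$ of $Q$. Lemma~\ref{lem:compare} with $\tilde b=0$ gives $[s_kg_k]_{r,Q}\le C(r)$.

Now consider the sum. We may assume that $Q$ meets at least two zones. Let $k$ be the largest index such that $Q$ meets $Z_k$. By \eqref{eq:V1} the diameter of $Q$ is at least $\frac12V_k^{1/(2n)}$, while the earlier zones lie in $\{|x|\le V_{k-1}^2\}$. They therefore occupy a fraction at most $C_n\gamma_k^n\le\delta(2B_k,r)$ of $Q$. Apply Lemma~\ref{lem:compare} with $\tilde b=s_kg_k$.
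\end{proof}

\begin{prop}\label{prop:M}
The maximal operator is bounded on $L^\uu$.
\end{prop}

\begin{proof}
It suffices to show that $\rho_\uu(Mf)\le C$ whenever $f\ge0$ and $\rho_\uu(f)\le1$. We treat $f\chi_{\{f>1\}}$ and $f\chi_{\{f\le1\}}$ separately.

Suppose first that $f>1$ wherever $f\ne0$; here we argue as in \cite{CFN,D04}. Let $x\in Q$ and $a=\av f_Q$. If $a\le1$, then $a^{u(x)/r}\le a\le\av{f^{\uu/r}}_Q$. If $a>1$, then $|Q|\le1/a$, since $\int f\le1$. As $\uu$ is Lipschitz, $a^{u(x)-u_-(Q)}\le a^{Ca^{-1/n}}\le C$. So by Jensen's inequality,
\[ a^{u(x)/r}\le Ca^{u_-(Q)/r}\le C\av{f^{\uu/r}}_Q. \]
Thus $(Mf)^\uu\le CM(f^{\uu/r})^r$, and the estimate follows since $M$ is bounded on $L^r$.

Now suppose that $0\le f\le1$. For $0<t\le1$ define
\[ s_k(t)=\min\Big\{1+\eta,\frac{u_0\log(1/t)}{\log V_k}\Big\},\qquad W_t=\exp\Big(\sum_ks_k(t)g_k\Big). \]
By Lemma~\ref{lem:glue}, the weights $W_t$ are uniformly in $A_r$. Let $\tau=V_k^{-(1+\eta)/u_0}$ on $Z_k$, and let $\tau=0$ off the zones. If $x\in Z_k$ and $\tau(x)\le t\le1$, then
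\[ t^{u(x)-u_0}=\exp\Big(\frac{s_k(t)g_k(x)}{1+\beta(x)}\Big), \]
and $|g_k\beta|\le\frac14$ by \eqref{eq:V2}. Therefore, for all $x\in\rn$ and $0<t\le1$,
\begin{equation}\label{eq:Wt}
\begin{cases}
e^{-1}t^{u(x)}\le t^{u_0}W_t(x)\le e\,t^{u(x)}&\text{if }t\ge\tau(x),\\
W_t(x)=W_{\tau(x)}(x)&\text{if }t<\tau(x).
\end{cases}
\end{equation}
Heights below $\tau$ contribute little: by \eqref{eq:Wt} and \eqref{eq:V3},
\begin{equation}\label{eq:tau}
\rho_\uu(\tau)\le e\sum_k|Z_k|V_k^{-1-\eta}e^{2B_k}\le C.
\end{equation}

Since $Mf\le1$,
\[ \big(\tfrac12Mf(x)\big)^{u(x)}\le\tau(x)^{u(x)}+u_+\int_{\tau(x)}^1\chi_{\{Mf>2t\}}(x)\,t^{u(x)}\,\frac{dt}t. \]
Also $\{Mf>2t\}\subset\{M(f\chi_{\{f>t\}})>t\}$. We integrate in $x$, and use \eqref{eq:Wt}, \eqref{eq:tau} and the boundedness of $M$ on $L^r(W_t)$:
\begin{align*}
\rho_\uu(Mf)&\le C+C\int_0^1t^{u_0}\int_{\{Mf>2t\}}W_t(x)\,dx\,\frac{dt}t\\
&\le C+C\int_\rn f(x)^r\int_0^{f(x)}t^{u_0-r}W_t(x)\,\frac{dt}t\,dx.
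\end{align*}
Let $F=\max(f,\tau)$. We split the inner integral at $\tau(x)$. By \eqref{eq:Wt}, and since $u_0$ and $u_-$ exceed $r$, it is at most
\[ C\tau(x)^{u(x)-r}+C\int_{\tau(x)}^{F(x)}t^{u(x)-r}\,\frac{dt}t\le CF(x)^{u(x)-r}. \]
Hence $\rho_\uu(Mf)\le C+C\rho_\uu(F)\le C$.
\end{proof}

\section{From Variable Exponents to Weights}\label{sec:transfer}

\begin{prop}\label{prop:transfer}
Let $\pp$ and $\qq$ be given by \eqref{eq:exponents}, let $T$ be sublinear, and let $A>0$. Suppose that either
\begin{enumerate}
\item $\|T_L\|_{L^\pp\to L^\qq}\le A$ for all $L\ge1$, or
\item $\alpha=0$, $T$ commutes with translations, and $\|T\|_{L^\pp\to L^\pp}\le A$.
\end{enumerate}
Then $\|v^\lambda Tf\|_{q_0}\le A\|v^\lambda f\|_{p_0}$ whenever $[v]_{A_{u_0}}\le\Lambda$ and $f\in L^\infty_c$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dense} we may assume that $v=e^b$ with $b\in\D$. Let $w=e^{\lambda b}$, and fix $f\in L^\infty_c$ with $\|wf\|_{p_0}<1$. By homogeneity it suffices to prove that $\|wTf\|_{q_0}\le A$.

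We let $k\to\infty$ through indices with $b_k=b$. These will be even in case (1) and odd in case (2). Define
\[ \frac1{p_k(y)}=\frac1{p_0}+\frac{\lambda b(y)}{\log V_k},\qquad\frac1{q_k(y)}=\frac1{q_0}+\frac{\lambda b(y)}{\log V_k}. \]
Then $p_k\to p_0$ and $q_k\to q_0$ uniformly, and the identity \eqref{eq:key} holds for both. For large $k$ we have $\supp f\subset B(0,a_k)$, and
\begin{equation}\label{eq:lessone}
\lim_k\int|wf|^{p_k(y)}\,dy=\|wf\|_{p_0}^{p_0}<1.
\end{equation}
We will show that for large $k$,
\begin{equation}\label{eq:goal}
\int_{1/a_k\le|y|\le a_k}\Big(\frac{w|Tf|}A\Big)^{q_k(y)}\,dy\le1.
\end{equation}
Since $a_k\to\infty$, Fatou's lemma then completes the proof.

\smallskip
\emph{Case (1).} Let $F=V_k^{-1/p_0}f(\cdot/L_k)$. Since $L_k^\alpha=V_k^{\alpha/n}$,
\[ |T_{L_k}F|=V_k^{-1/q_0}|Tf|(\cdot/L_k). \]
If $V_{k-1}^2<|x|\le a_kL_k$, then $p(x)=p_k(x/L_k)$ and $q(x)=q_k(x/L_k)$. On the remaining ball $\{|x|\le V_{k-1}^2\}$ we use that $|F|^{p(x)}\le|F|$ for large $k$. By a change of variables and \eqref{eq:key},
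\[ \rho_\pp(F)\le CV_{k-1}^{2n}V_k^{-1/p_0}\|f\|_\infty+\int|wf|^{p_k(y)}\,dy. \]
By \eqref{eq:V3} and \eqref{eq:lessone}, this is at most $1$ for large $k$. Hence $\rho_\qq(T_{L_k}F/A)\le1$. If we restrict this integral to $Z_k$ and use \eqref{eq:key} again, we get \eqref{eq:goal}.

\smallskip
\emph{Case (2).} Here $q_k=p_k$. For $1\le j\le V_k$ let $f_j=V_k^{-1/p_0}f(\cdot-z_{k,j})$. This function is supported in the ball $U_j=B(z_{k,j},a_k)$, on which $p(x)=p_k(x-z_{k,j})$. For a choice of signs $\sigma\in\{-1,1\}^{V_k}$, let $F_\sigma=\sum_j\sigma_jf_j$. The balls are disjoint, so by \eqref{eq:key} and \eqref{eq:lessone},
\[ \rho_\pp(F_\sigma)=\int|wf|^{p_k(y)}\,dy\le1. \]
Hence $\rho_\pp(TF_\sigma/A)\le1$ for every $\sigma$.

If $\sigma'$ is obtained from $\sigma$ by changing the $j$th sign, then $F_\sigma-F_{\sigma'}=2\sigma_jf_j$. So $|Tf_j|\le\frac12(|TF_\sigma|+|TF_{\sigma'}|)$. Writing $\mathbb E$ for the average over $\sigma$, convexity gives
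\[ |Tf_j(x)/A|^{p(x)}\le\mathbb E\,|TF_\sigma(x)/A|^{p(x)}. \]
Integrate over $U_j$ and sum in $j$. By translation invariance and \eqref{eq:key},
\[ \int_{|y|\le a_k}\Big(\frac{w|Tf|}A\Big)^{p_k(y)}dy=\sum_j\int_{U_j}\Big|\frac{Tf_j}A\Big|^{p(x)}dx\le\mathbb E\,\rho_\pp(TF_\sigma/A)\le1. \]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Carry out the construction with $\lambda=1/q_0$, $u_0=(1-\frac\alpha n)q_0$, and $\Lambda^{q_0}$ in place of $\Lambda$. Then \eqref{eq:q} holds and $(1-\frac\alpha n)\qq=\uu$, so $\pp\in\B_\alpha$ by Proposition~\ref{prop:M}. We have already checked \eqref{eq:decay}. Now apply Proposition~\ref{prop:transfer} with $v=w^{q_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $T$ satisfies $(W_\alpha)$, then so do all of its dilates, uniformly, because $[w]_{A_{p,q}}$ is dilation invariant. By Theorem~\ref{thm:extrap} they are uniformly bounded from $L^\pp$ to $L^\qq$ for each $\pp\in\B_\alpha$. The three converse implications follow from Theorem~\ref{thm:universal}, since $p_0$ and $\Lambda$ are arbitrary.
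\end{proof}

The freedom in $\lambda$ and $u_0$ gives a converse to limited range extrapolation as well.

\begin{corollary}\label{cor:limited}
Let $1\le s_0<p_0<s_1\le\infty$, and let $T$ be a sublinear operator that commutes with translations or is homogeneous of order $0$. Suppose that $T$ is bounded on $L^\pp$ whenever
\[ \frac1{p(x)}=\frac1{s_1}+\Big(\frac1{s_0}-\frac1{s_1}\Big)\frac1{u(x)},\qquad\uu\in\B_0. \]
Then $T$ is bounded on $L^{p_0}(W)$ for every $W\in A_{p_0/s_0}\cap RH_{(s_1/p_0)'}$.
\end{corollary}

\begin{proof}
Take $\alpha=0$, $\lambda=1/p_0-1/s_1$ and $u_0=(1/s_0-1/s_1)/\lambda$. Then the exponent in \eqref{eq:exponents} has the stated form. By \cite{JN}, $W$ is in the stated class exactly when $v=W^{(s_1/p_0)'}\in A_{u_0}$. Since $W=v^{\lambda p_0}$, Propositions~\ref{prop:M} and~\ref{prop:transfer} give the result.
\end{proof}

\section{Fractional Operators}\label{sec:frac}

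An exponent can take unrelated values on two separated sets. This gives the following local estimate, which we will also use in the next section.

\begin{lemma}\label{lem:local}
Let $0\le\alpha<n$, and suppose that $T:L^\pp\to L^\qq$ for all $\pp\in\Ss_\alpha$. If $E$ and $F$ are disjoint compact sets and $1<r<\frac n\alpha$, then
\[ \|\chi_ET(f\chi_F)\|_{r'}\le C\|f\chi_F\|_r. \]
\end{lemma}

\begin{proof}
Both $\frac1r$ and $\frac1{r'}+\frac\alpha n$ lie in $(\frac\alpha n,1)$. So there exists $\pp\in\Ss_\alpha$ with $p=r$ on $F$ and $q=r'$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $\gamma=\alpha/n$. Fix $1<p<\frac n\alpha$, a weight with $[w]_{A_{p,q}}\le\Lambda$, and $f,g\in L^\infty_c$ with $g\ge0$. Let $r>1$ be close to $1$; its value will depend only on $n,p,\alpha,\Lambda$.

Let $Q$ be a dyadic cube with parent $\widehat Q$. The set $3\widehat Q\setminus3Q$ is the union of a family $\mathcal N(Q)$ of fewer than $6^n$ dyadic cubes of the same size as $Q$. Each lies in $7Q$ and at positive distance from $Q$. Up to translation and dilation there are only finitely many pairs $(Q,P)$ with $P\in\mathcal N(Q)$. So by Lemma~\ref{lem:local} and the invariance of $T$,
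\[ \|\chi_QT(f\chi_P)\|_{r'}\le C|Q|^{\gamma+\frac1{r'}-\frac1r}\|f\chi_P\|_r. \]
By H\"older's inequality,
\begin{equation}\label{eq:whitney}
\int_Q|T(f\chi_P)|\,g\le C|Q|^{1+\gamma}\av f_{r,7Q}\av g_{r,7Q}.
\end{equation}

For each dyadic cube $Q$ of side length $2^{-j}$, write
\[ f=f\chi_{3Q}+\sum_{Q'\supseteq Q}\ \sum_{P\in\mathcal N(Q')}f\chi_P, \]
where $Q'$ is dyadic. Only finitely many terms are non-zero. Since constant exponents are in $\Ss_\alpha$, we have $T:L^p\to L^q$. As $O(2^{jn})$ of the cubes $Q$ meet $\supp g$,
\[ \sum_{\ell(Q)=2^{-j}}\int_Q|T(f\chi_{3Q})|\,g\le C\sum_{\ell(Q)=2^{-j}}\|f\chi_{3Q}\|_p\|g\chi_Q\|_{q'}=O(2^{-j\alpha}). \]
This tends to $0$ as $j\to\infty$, because $\alpha>0$. So by sublinearity and \eqref{eq:whitney},
\begin{equation}\label{eq:form}
\int|Tf|\,g\le C\int_\rn\sum_{Q\ni x}|Q|^\gamma\av f_{r,7Q}\av g_{r,7Q}\,dx,
\end{equation}
where the sum is over all dyadic cubes that contain $x$.

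We estimate this by Welland's argument \cite{Wel}. For small $\delta>0$ let
\[ N_\pm f(x)=\sup_{Q\ni x}|Q|^{\gamma\pm\delta}\av f_{r,Q},\qquad Ng(x)=\sup_{Q\ni x}\av g_{r,Q},\qquad\frac1{q_\pm}=\frac1q\mp\delta. \]
If $x\in Q$, then $|Q|^\gamma\av f_{r,7Q}\le C\min\{|Q|^{-\delta}N_+f(x),|Q|^\delta N_-f(x)\}$. Summing two geometric series, and then using H\"older's inequality, we get
\[ \int|Tf|\,g\le C\int(N_+f\,N_-f)^{1/2}Ng\le C\|wN_+f\|_{q_+}^{1/2}\|wN_-f\|_{q_-}^{1/2}\|w^{-1}Ng\|_{q'}. \]

By the reverse H\"older inequality, there exist $a>q$ and $a^*>p'$ such that $\av w_{a,Q}\av{w^{-1}}_{a^*,Q}\le C$ for all $Q$. These constants depend only on $n,p,\alpha,\Lambda$. Note also that $q'<p'$. Hence, if $\delta$ and $r-1$ are small enough, Theorem~\ref{thm:MW} applies to $N_\pm$ with the weight $w$, and to $N$ on $L^{q'}$ with the weight $w^{-1}$. We conclude that $\int|Tf|\,g\le C\|wf\|_p\|w^{-1}g\|_{q'}$, and $(W_\alpha)$ follows by duality.
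\end{proof}

\section{Homogeneous Multipliers}\label{sec:mult}

Let $\Cv(r,s)$ be the set of tempered distributions $S$ such that $\|S*f\|_s\le C\|f\|_r$ for all Schwartz functions $f$. If $\widehat S\in L^\infty$ and $\widehat\varphi\in L^1$, define $\varphi S$ by $\widehat{\varphi S}=\widehat\varphi*\widehat S$. Since $\varphi S$ is an average of modulations of $S$, it is in $\Cv(r,s)$ whenever $S$ is.

Our first lemma upgrades an estimate between two measurable sets to an estimate for the kernel. It is what allows us to treat exponents that are only measurable.

\begin{lemma}\label{lem:wiener}
Let $1<r<s<\infty$. Suppose that for each unit vector $e$ there exist $t>0$ and a bounded set $F$ with $|F|>0$ such that
\[ \|\chi_{F+te}T_m(f\chi_F)\|_s\le C\|f\chi_F\|_r,\qquad f\in L^\infty. \]
Then $\varphi K\in\Cv(r,s)$ for every $\varphi\in C_c^\infty(\rn\setminus\{0\})$.
\end{lemma}

\begin{proof}
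Fix $e$ and let $E=F+te$. For Schwartz functions with $\|f\|_r=\|g\|_{s'}=1$, let
\[ I=\int_\rn\int_\rn T_m(f\chi_{F+z})\,\overline{g\chi_{E+z}}\,dx\,dz. \]
Note that $\|f\chi_{F+z}\|_r\le\|f\chi_{F+z}\|_r^{r/s}$. So by translation invariance and H\"older's inequality in $z$,
\[ |I|\le C\Big(\int\|f\chi_{F+z}\|_r^r\,dz\Big)^{1/s}\Big(\int\|g\chi_{E+z}\|_{s'}^{s'}\,dz\Big)^{1/s'}=C|F|. \]

Let $\Gamma(x)=|E\cap(F+x)|$, so that $\widehat\Gamma=\widehat{\chi_E}\,\overline{\widehat{\chi_F}}\in L^1$. By Plancherel's theorem in $z$, applied to $L^2$-valued functions, and then in $x$,
\[ I=\int\widehat\Gamma(\eta)\int m(\xi-\eta)\widehat f(\xi)\overline{\widehat g(\xi)}\,d\xi\,d\eta=\int(\Gamma K*f)\,\overline g\,dx. \]
Thus $\Gamma K\in\Cv(r,s)$.

The function $\Gamma$ is continuous and $\Gamma(te)=|F|>0$. By Wiener's lemma \cite[Chapter VIII]{Kat}, there exists $\Gamma_1$ with $\widehat{\Gamma_1}\in L^1$ and $\Gamma_1\Gamma=1$ near $te$. If $\varphi$ is supported close to $te$, then $\varphi K=(\varphi\Gamma_1)(\Gamma K)\in\Cv(r,s)$. Since $K$ is homogeneous, the same is true near every point of the ray through $e$. A partition of unity completes the proof.
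\end{proof}

We now decompose $K$. Fix $\psi_0\in C_c^\infty(\rn\setminus\{0\})$ with $\sum_{i\in\mathbb Z}\psi_0(2^{-i}x)=1$ for $x\ne0$. Fix $\zeta\in C_c^\infty(0,\infty)$ with $\int\zeta(t)\,dt/t=1$, and let
\[ \psi(x)=\int_0^\infty\psi_0(x/t)\,\zeta(t)\,\frac{dt}t,\qquad\kappa_0=\psi_0K,\qquad\kappa=\psi K. \]
The dyadic dilates of $\psi$ also sum to $1$. Because $K$ is homogeneous of degree $-n$,
\begin{equation}\label{eq:ray}
\widehat\kappa(\xi)=\int_0^\infty\widehat{\kappa_0}(t\xi)\,\zeta(t)\,\frac{dt}t=\kappa_0[G(\xi\cdot x)],\qquad G(y)=\int_0^\infty e^{-2\pi ity}\zeta(t)\,\frac{dt}t.
\end{equation}
Here $G$ is a Schwartz function on $\R$ whose Fourier transform has compact support.

Let $\Phi=1-\sum_{i\ge1}\psi(2^{-i}\cdot)\in C_c^\infty$, and let $m_0=\widehat\Phi*m$, a smooth function. By homogeneity, $\widehat\kappa(\xi)=m_0(\xi)-m_0(\xi/2)$, and $m_0(2^i\xi)\to m(\xi)$ a.e.\ as $i\to\infty$. So $\widehat\kappa(0)=0$, and almost everywhere
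\begin{equation}\label{eq:msum}
m(\xi)=m_0(\xi)+\sum_{i\ge1}\widehat\kappa(2^i\xi)=m_0(0)+\sum_{i\in\mathbb Z}\widehat\kappa(2^i\xi).
\end{equation}

\begin{lemma}\label{lem:decay}
Let $1<r<s<\infty$ and $\delta=\frac1r-\frac1s$. If $\kappa_0\in\Cv(r,s)$, then $m\in C^\delta(S^{n-1})$.
\end{lemma}

\begin{proof}
Let $S\in\Cv(r,s)$ have compact support, and let $H$ be a Schwartz function on $\R$ with $\widehat H$ compactly supported. We claim that
\begin{equation}\label{eq:knapp}
|S[H(\xi\cdot x)]|\le C|\xi|^{-\delta}.
\end{equation}
After a rotation, $\xi=Ne_1$. Choose a Schwartz function $H_1$ with $H*H_1=H$. Choose $\phi_1,\phi_2\in C_c^\infty(\R^{n-1})$ with $\phi_1*\phi_2=1$ on a large ball. Let
\[ f(x)=H(Nx_1)\phi_1(x'),\qquad g(x)=NH_1(Nx_1)\phi_2(x'). \]
Then $f*g=H(Nx_1)$ near $\supp S$. Hence
\[ |S[H(Nx_1)]|=|S[f*g]|\le C\|f\|_r\|g\|_{s'}\le CN^{-1/r}N^{1/s}, \]
which is \eqref{eq:knapp}.

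By \eqref{eq:ray}, $\partial_l\widehat\kappa(\xi)=(x_l\kappa_0)[G'(\xi\cdot x)]$, and $x_l\kappa_0\in\Cv(r,s)$. So \eqref{eq:knapp} gives $|\widehat\kappa(\xi)|+|\nabla\widehat\kappa(\xi)|\le C|\xi|^{-\delta}$. For nearby points $\xi,\xi'$ with $|\xi|,|\xi'|\approx1$, it follows that
\[ \sum_{i\ge1}|\widehat\kappa(2^i\xi)-\widehat\kappa(2^i\xi')|\le C\sum_{i\ge1}\min\{2^{-i\delta},2^{i(1-\delta)}|\xi-\xi'|\}\le C|\xi-\xi'|^\delta. \]
Now apply \eqref{eq:msum}.
\end{proof}

For the opposite direction we follow \cite{DR,Wat}. Fix $\phi\in C_c^\infty$ with $\int\phi=1$ and small support, and let $\phi_j=2^{jn}\phi(2^j\cdot)$. Put $\kappa^0=\kappa*\phi_0$, and $\kappa^j=\kappa*(\phi_j-\phi_{j-1})$ for $j\ge1$. These functions are supported in a fixed compact subset of $\rn\setminus\{0\}$.

\begin{lemma}\label{lem:suff}
Let $0<\delta,\eps,\theta<1$ and $N>0$ satisfy $\theta N<(1-\theta)\delta$. Suppose that $|\widehat\kappa(\xi)|\le C|\xi|^{-\delta}$ and $\|\kappa^j\|_{C^\eps}\le C2^{jN}$. Then $T_m$ is bounded on $L^2(v^\theta)$ for all $v\in A_2$, with norm controlled by $[v]_{A_2}$.
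\end{lemma}

\begin{proof}
Let $T^j$ be the operator with multiplier $\sum_{i\in\mathbb Z}\widehat{\kappa^j}(2^i\xi)$. We have $|\widehat\kappa(\xi)|\le C\min\{|\xi|,|\xi|^{-\delta}\}$, and for $j\ge1$,
\[ |\widehat{\kappa^j}(\xi)|\le C|\widehat\kappa(\xi)|\min\{1,2^{-j}|\xi|\}. \]
Summing in $i$ gives $\|T^j\|_{L^2\to L^2}\le C2^{-j\delta}$. By \eqref{eq:msum}, $T_m=m_0(0)I+\sum_jT^j$.

Away from the origin, the kernel of $T^j$ is $\sum_i2^{-in}\kappa^j(2^{-i}x)$. So $T^j$ is a Calder\'on--Zygmund operator with smoothness $\eps$ and constants $O(2^{jN})$. Its norm on $L^2(v)$ is therefore $O(2^{jN})$ \cite[Chapter 7]{Gra}. By interpolation with change of measure \cite{SW}, its norm on $L^2(v^\theta)$ is $O(2^{j(\theta N-(1-\theta)\delta)})$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Assume (1), and let $0<\delta<\delta'<\|1/\pp-1/p_\infty\|_\infty$. There is a bounded set $X$ of positive measure on which either $1/p\ge1/p_\infty+\delta'$ or $1/p\le1/p_\infty-\delta'$. Let $e$ be a unit vector.
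\begin{itemize}
\item In the first case let $1/r=1/p_\infty+\delta'$, $1/s=1/r-\delta$, and $F=X$.
\item In the second case let $1/s=1/p_\infty-\delta'$, $1/r=1/s+\delta$, and $F=X-te$.
\end{itemize}
In both cases $1<r<s<\infty$. If $t$ is large, then $p\le r$ on $F$ and $p\ge s$ on $F+te$. Hence
\[ \|\chi_{F+te}T_m(f\chi_F)\|_s\le C\|T_m(f\chi_F)\|_\pp\le C\|f\chi_F\|_\pp\le C\|f\chi_F\|_r. \]
By Lemmas~\ref{lem:wiener} and~\ref{lem:decay}, $m\in C^\delta(S^{n-1})$. This proves (2) and the final assertion.

Assume (2), with H\"older exponent $0<\delta<1$. Then $|m(\xi-\eta)-m(\xi)|\le C(|\eta|/|\xi|)^\delta$. Since $\widehat\kappa=\widehat\psi*m$ and $\int\widehat\psi=0$, we get $|\widehat\kappa(\xi)|\le C|\xi|^{-\delta}$. By Fourier inversion, $\|\kappa^j\|_{C^1}\le C2^{j(n+1)}$. So (3) follows from Lemma~\ref{lem:suff} with $\theta$ small.

Finally, (3) implies (4) by Theorem~\ref{thm:extrap}(2), and (4) clearly implies (1).
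\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
By Theorem~\ref{thm:extrap}, (3) implies (2), and (2) clearly implies (1). We use two standard facts about Besov spaces \cite{Tri}. Let $\Theta$ be a Schwartz function such that $\widehat\Theta$ has compact support and equals $1$ near the origin, and let $\Theta_t=t^{-n}\Theta(\cdot/t)$. For $0<\eps<1$, a distribution $S$ is in $B^{-\eps}_{\infty,\infty}$ if and only if $\|S*\Theta_t\|_\infty\le Ct^{-\eps}$ for $0<t\le1$. In this case, by duality with $B^\eps_{1,1}$,
\begin{equation}\label{eq:besov}
|S[h]|\le C\|h\|_1^{1-\eps}\|h\|_{W^{1,1}}^\eps,\qquad h\in C_c^\infty.
\end{equation}

Assume (1). By Lemmas~\ref{lem:local} and~\ref{lem:wiener}, $S=\varphi K$ is in $\Cv(r,r')$ for all $1<r<2$. For a small constant $c>0$ we have $\Theta_t=\Theta_t*\Theta_{ct}$. Therefore
\[ \|S*\Theta_t\|_\infty\le\|S*\Theta_t\|_{r'}\|\Theta_{ct}\|_r\le Ct^{-2n/r'}. \]
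Letting $r\to1$, we get (4).

Assume (4). Let $h(x)$ be $G(\xi\cdot x)$ multiplied by a fixed cutoff that equals $1$ near $\supp\kappa_0$. For $|\xi|\ge1$ we have $\|h\|_1\le C/|\xi|$ and $\|h\|_{W^{1,1}}\le C$. So \eqref{eq:ray}, and \eqref{eq:besov} with $\eps=\frac12$, give $|\widehat\kappa(\xi)|\le C|\xi|^{-1/2}$.

Next apply \eqref{eq:besov} to $S=\kappa$, taking for $h$ the reflected translates of $\phi_j$ and of its derivatives. For every $0<\eps<1$ we get $\|\kappa^j\|_\infty\le C2^{j\eps}$ and $\|\nabla\kappa^j\|_\infty\le C2^{j(1+\eps)}$. Hence $\|\kappa^j\|_{C^\eps}\le C2^{2j\eps}$. Since $\eps$ is arbitrary, Lemma~\ref{lem:suff} applies for every $\theta<1$. By Lemma~\ref{lem:weights}(3), every $A_2$ weight has the form $v^\theta$ with $v\in A_2$, where $\theta<1$ and $[v]_{A_2}$ are controlled by its characteristic. This gives the estimate in $(W_0)$ for $p=2$, and (3) follows from Theorem~\ref{thm:extrap}.
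\end{proof}

\section{More on the Hypotheses}\label{sec:examples}

We close with two examples that limit how far Theorem~\ref{thm:converse} can be improved. The first shows that in part (1) the class $\B_0$ cannot be replaced by the log-H\"older exponents.

\begin{example}\label{ex:LH}
There is a convolution operator with a non-negative integrable kernel that is bounded on $L^\pp$ for every log-H\"older continuous exponent, but is unbounded on $L^p(|x|^a)$ for all $1<p<\infty$ and $a>0$.
\end{example}

\begin{remark}
Since $|x|^a\in A_p$ for small $a>0$, the function $\omega$ in Theorem~\ref{thm:universal} cannot be taken to be bounded. We do not know whether log-H\"older exponents suffice for sublinear operators that commute with translations and are also homogeneous of order $0$. By Theorem~\ref{thm:besov} they do for multipliers.
\end{remark}

The second shows that the converse is false for arbitrary operators.

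\begin{example}\label{ex:noinv}
There is a positive linear operator on $\R$ that satisfies $(V_0)$ but not $(W_0)$.
\end{example}

\begin{proof}[Construction of Example~\ref{ex:LH}]
For $k\ge2$ let $A_kf(x)$ be the average of $f$ over $B(x-2^{-k}e_1,4^{-k})$, and let $T=\sum_kk^{-2}A_k$. If $f$ is the characteristic function of $B(0,2\cdot4^{-k})$, then $Tf\ge k^{-2}$ on $B(2^{-k}e_1,4^{-k})$. So the $p$th power of the norm of $T$ on $L^p(|x|^a)$ is at least $ck^{-2p}2^{ka}$ for every $k$.

Now let $\pp$ be log-H\"older continuous. It suffices to bound the $A_k$ uniformly on $L^\pp$. Let $f\ge0$ and $\rho_\pp(f)\le1$. Write $f_1=f\chi_{\{f>1\}}$ and $f_2=f-f_1$.

Since $\int f_1\le1$, we have $A_kf_1\le C4^{kn}$. If $s=p_-(B(x,2^{1-k}))$, then $0\le p(x)-s\le C/k$. So by Jensen's inequality,
\[ A_kf_1(x)^{p(x)}\le CA_kf_1(x)^s\le CA_k(f_1^\pp)(x). \]
Integrating gives $\rho_\pp(A_kf_1)\le C$.

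Let $h(x)=(e+|x|)^{-n-1}$. If $0\le t\le1$, then by considering $t\le h(x)$ and $t>h(x)$ separately we get
\[ t^{p(x)}\le Ct^{p_\infty}+h(x),\qquad t^{p_\infty}\le Ct^{p(x)}+h(x). \]
Hence $\rho_\pp(A_kf_2)\le C+C\|A_kf_2\|_{p_\infty}^{p_\infty}\le C+C\|f_2\|_{p_\infty}^{p_\infty}\le C$.
\end{proof}

\begin{proof}[Construction of Example~\ref{ex:noinv}]
For $k\ge2$, divide $Q_k=[0,2^{-k^2})$ into cells of length $2^{-k^4}$. Let $E_k$ be the union of the initial segments, of relative length $2^{-k}$, of all the cells. Let $F_k$ be the translate of $E_k$ by half a cell. Define
\[ Tf=\sum_{k\ge2}2^{-k/8}\av f_{F_k}\chi_{E_k}. \]
The weights $v_k(x)=\dist(2^{k^4}x,\mathbb Z)^{-1/2}$ all have the same finite $A_2$ characteristic. We have $v_k\ge2^{k/2}$ on $E_k$ and $v_k\le2$ on $F_k$. Testing on $\chi_{F_k}$ shows that the norm of $T$ on $L^2(v_k)$ is at least $c2^{k/8}$. So $(W_0)$ fails.

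Now fix $\pp\in\B_0$. We need two estimates, both of which also hold for $\cpp$ by Theorem~\ref{thm:diening}. The first is that for some $\eta>0$,
\begin{equation}\label{eq:Ainf}
\|\chi_A\|_\pp\le C(|A|/|Q|)^\eta\|\chi_Q\|_\pp,\qquad A\subset Q.
\end{equation}
Indeed, $\cpp/s\in\B_0$ for some $s>1$, so $\av g_{s,Q}\|\chi_Q\|_\cpp\le C\|g\|_\cpp$. If $\|g\|_\cpp\le1$, then
\[ \int_A|g|\le(|A|/|Q|)^{1/s'}|Q|\av g_{s,Q}\le C(|A|/|Q|)^{1/s'}\|\chi_Q\|_\pp, \]
and \eqref{eq:Ainf} follows by duality.

For the second, let $P$ be an interval with $|P|\le1$, and let $\mu_P$ be a median of $1/\pp$ on $P$. Then for $\tau>0$,
\begin{equation}\label{eq:conc}
|\{x\in P:|1/p(x)-\mu_P|>\tau\}|\le C|P|^{1+\tau}.
\end{equation}
To see this, let $A=\{x\in P:1/p<\mu_P-\tau\}$ and $A'=\{x\in P:1/p\ge\mu_P\}$. If $|A|>0$, then $0<\mu_P-\tau<1$, and by the $K_0$ condition,
\[ |A|^{\mu_P-\tau}(|P|/2)^{1-\mu_P}\le\|\chi_A\|_\pp\|\chi_{A'}\|_\cpp\le C|P|. \]
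So $|A|/|P|\le(|A|/|P|)^{\mu_P-\tau}\le C|P|^\tau$. The other half of \eqref{eq:conc} follows by exchanging $\pp$ and $\cpp$.

Fix $0<\eps<\min\{\frac1{32},\frac1{p_+},\frac1{(p')_+}\}$, and write $Q=Q_k$ and $\mu=\mu_Q$. We claim that for large $k$,
\begin{equation}\label{eq:claim}
\|\chi_{E_k}\|_\pp\le C2^{-k(\mu-\eps)}\|\chi_Q\|_\pp.
\end{equation}
Let $A$ be the set of $x\in Q$ such that $|1/p(x)-\mu|>\eps$, or such that $|1/p(x)-\mu_P|>k^{-2}$ for the cell $P$ containing $x$. By \eqref{eq:conc}, $|A|\le C2^{-\eps k^2}|Q|$. So \eqref{eq:Ainf} gives $\|\chi_A\|_\pp\le C2^{-k}\|\chi_Q\|_\pp$.

Let $t=1/\|\chi_Q\|_\pp$, so that $1\le t\le2^{k^2}$ and $\int_Qt^{p(x)}\,dx=1$. On the part of a cell $P$ where $|1/p-\mu_P|\le k^{-2}$, the function $t^{p(x)}$ is comparable to $t^{1/\mu_P}$. By \eqref{eq:conc}, this part fills at least half of $P$ when $k$ is large. Therefore
\[ \int_{E_k\setminus A}t^{p(x)}\,dx\le C2^{-k}\sum_P|P|\,t^{1/\mu_P}\le C2^{-k}\int_Qt^{p(x)}\,dx=C2^{-k}. \]
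On $Q\setminus A$ we have $(\mu-\eps)p(x)\le1$. Hence $\rho_\pp(2^{k(\mu-\eps)}t\chi_{E_k\setminus A})\le C$, and \eqref{eq:claim} follows.

The same argument gives $\|\chi_{F_k}\|_\cpp\le C2^{-k(1-\mu-\eps)}\|\chi_Q\|_\cpp$. By H\"older's inequality and the $K_0$ condition,
\[ \|\av f_{F_k}\chi_{E_k}\|_\pp\le\frac{2\|\chi_{E_k}\|_\pp\|\chi_{F_k}\|_\cpp}{2^{-k}|Q|}\|f\|_\pp\le C2^{2\eps k}\|f\|_\pp. \]
Since $2\eps<\frac18$, the series defining $T$ converges in the operator norm of $L^\pp$. Thus $T$ satisfies $(V_0)$.
\end{proof}

\end{document}
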